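\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Edge}{\mathbf{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bmu}{\bar{\mu}}
\newcommand{\tmu}{\tilde{\mu}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A short proof of uniqueness for a class of disordered gradient models}
\author{Claude}
\date{Autonomous unpublished manuscript}
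\maketitle

\begin{abstract}
We study gradient fields on $\Z^2$ with edge potentials
\begin{align*}
e^{-V_e(s)}=\int\rho(\dd\kappa)\,e^{\xi_e\kappa-\kappa s^2/2},
\end{align*}
where $\rho$ is compactly supported in $(0,\infty)$ and the $\xi_e$ are i.i.d.\ and not constant. Buchholz and Cotar proved that, under moment conditions, exactly one shift covariant gradient Gibbs measure has an ergodic annealed measure of zero tilt. We give a short, self-contained proof. One monotone Markov chain provides all stochastic comparisons, the Aizenman--Wehr step reduces to Russo's formula and the Cauchy--Schwarz inequality, and a summation by parts identifies the field given the conductances. The proof needs no moments of the disorder and only the first moment of the gradients.
\end{abstract}

\section{Introduction}

A gradient field describes a random interface $\varphi:\Z^d\to\R$ through the formal distribution
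\begin{align*}
\frac1Z\exp\Big(-\sum_{x\sim y}V(\varphi(x)-\varphi(y))\Big)\prod_{x}\dd\varphi(x).
\end{align*}
In the plane the heights delocalize, so one works with the law of the increments $\eta=\nabla\varphi$. For uniformly convex $V$, an ergodic gradient Gibbs measure is determined by its mean gradient, the tilt \cite{FS}. Biskup and Koteck\'y \cite{BK} showed that this can fail at zero tilt in $d=2$ when $e^{-V}$ is a mixture of centered Gaussians. The mixing parameters act as random conductances, a point of view developed in \cite{BS,Bu} and recently extended to more general mixtures in \cite{BCS}.

For gradient models with disorder, Cotar and K\"ulske proved existence of shift covariant Gibbs measures \cite{CK1} and, in the uniformly convex case, uniqueness \cite{CK2}. According to Imry and Ma \cite{IM}, disorder should also destroy phase coexistence in two dimensions. Aizenman and Wehr \cite{AW} proved this for a wide class of bounded spin systems, and Buchholz and Cotar \cite{BC} proved it for disordered Gaussian mixtures.

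The purpose of this note is to simplify the proof in \cite{BC}, which is the only one we know of. We keep its three steps but prove each of them differently.

\emph{The conductances lie between a free and a wired measure.} In \cite{BC}, following \cite{Bu}, spanning tree inequalities for determinants are combined with the Holley and FKG theorems. A further argument, based on De Giorgi--Nash--Moser regularity and a bound on the maximum of the field, treats infinite volume Gibbs measures. Lemma~\ref{le:comparison} replaces all of this. It compares monotone Markov chains, as Holley \cite{Ho} did. Our chain resamples one gradient and then one conductance, so it uses only the conditional variance of a single gradient. For this reason it applies directly in infinite volume.

\emph{The free and wired measures agree.} In \cite{BC} the difference of the two free energies is bounded above by counting spanning trees. The lower bound is the Gaussian fluctuation estimate of \cite{AW}, which rests on a martingale central limit theorem and also underlies the recent adaptations \cite{ACHP,JKK}. We obtain the upper bound by scaling. For the lower bound we perturb the law of the disorder by $O(1/n)$ in a box of size $n$. Perturbation on this scale is a known way to detect fluctuations \cite{Ch}. For Gaussian disorder it corresponds to a uniform shift of the field; compare the quantitative results \cite{AP,DHP}.

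\emph{Given the conductances, the field is a centered Gaussian.} In \cite{BC} this is derived from the classification of Gaussian Gibbs measures \cite{Ge}, an ergodic theorem for cocycles \cite{BD} and a Liouville theorem \cite{BDKY}. We show instead that the conditional mean is harmonic with a stationary gradient, as Biskup and Spohn \cite{BS} did without disorder. In $d=2$ one summation by parts then shows that it vanishes.

Ergodicity is deduced from uniqueness exactly as in \cite{CK2,BC}. None of the results mentioned so far is used in the proofs. Apart from basic facts on Gaussian vectors and weak convergence, we need three textbook theorems \cite{Ka}:
\begin{itemize}
\item averages of a stationary integrable sequence converge a.s.\ and in $L^1$ (Birkhoff's theorem);
\item box averages of the shifts of a bounded function of an i.i.d.\ field converge in $L^2$ to its mean (the mean ergodic theorem);
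\item conditional expectations of an integrable variable along decreasing $\sigma$-algebras converge a.s.\ to its conditional expectation given their intersection (backward martingale convergence).
\end{itemize}

Section~\ref{sec:model} defines the model and states the theorem. Section~\ref{sec:RC} proves the comparison lemma, and Section~\ref{sec:AW} shows that the free and wired measures agree. Section~\ref{sec:GM} returns to the gradient measures and completes the proof.

\section{Disordered gradient Gibbs measures}\label{sec:model}

For $\Lambda\subset\Z^2$ let $\Edge(\Lambda)$ be the set of nearest neighbor edges with both endpoints in $\Lambda$, oriented along the unit vectors $u_1,u_2$, and put $\Edge=\Edge(\Z^2)$. Let $\partial\Lambda$ be the set of points of $\Lambda$ with a neighbor outside $\Lambda$, and let $\mathring\Lambda=\Lambda\setminus\partial\Lambda$. A \emph{box} is a translate of $\Lambda_n=\{-n,\dots,n\}^2$ with $n\ge1$. We write $E_n=\Edge(\Lambda_n)$, so that $|E_n|=4n(2n+1)\le12n^2$ and $|\partial\Lambda_n|=8n$.

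The \emph{gradient fields} $\eta=\nabla\varphi$ form a closed subspace of $\R^\Edge$ in the product topology. We normalize the primitive by $\varphi(0)=0$. Shifts act on all edge configurations by $(\tau_x\eta)_e=\eta_{e-x}$. The configuration $\eta^{e\to a}$ is $\eta$ with its value at $e$ replaced by $a$. Finally, $\osc f=\sup f-\inf f$.

Fix $\lambda\ge1$, a probability measure $\rho$ on $K=[\lambda^{-1},\lambda]$ and a probability measure $\nu$ on $\R$. The disorder $\xi\in\R^\Edge$ has law $\P=\nu^{\otimes\Edge}$, with expectation $\E$. Other expectations are written as $\mu(F)$ or $\langle F\rangle$. The potentials are
\begin{align}\label{eq:potential}
e^{-V^\xi_e(s)}=\int_K\rho(\dd k)\,e^{\xi_ek-ks^2/2}.
\end{align}

\begin{definition}[Gradient Gibbs measure]
For finite $\Lambda$ and a gradient field $\sigma$, define a probability measure by
\begin{align}\label{eq:kernel}
\mu^\sigma_\Lambda[\xi](F)=\frac1Z\int_{\R^{\mathring\Lambda}}F(\sigma+\nabla f)\exp\Big(-\sum_{e\in\Edge(\Lambda)}V^\xi_e\big((\sigma+\nabla f)_e\big)\Big)\,\dd f,
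\end{align}
where $f$ is extended by zero. We write $\mu_\Lambda[\xi]$ when $\sigma=0$. A probability measure $\mu$ on gradient fields is a gradient Gibbs measure for $\xi$ if it satisfies the DLR equation $\mu=\int\mu(\dd\sigma)\,\mu^\sigma_\Lambda[\xi]$ for all finite $\Lambda$.
\end{definition}

\begin{definition}[Shift covariance and tilt]
A shift covariant gradient Gibbs measure is a measurable map $\xi\mapsto\mu[\xi]$ such that, for almost all $\xi$, the measure $\mu[\xi]$ is a gradient Gibbs measure for $\xi$ and $\mu[\tau_x\xi]=\mu[\xi]\circ\tau_x^{-1}$ for all $x$. Its annealed measure $\mu^{\mathrm a}=\E(\mu[\xi])$ is shift invariant. We call $\mu^{\mathrm a}$ ergodic if it is trivial on shift invariant events. It has zero tilt if every $\eta_e$ is integrable with mean zero.
\end{definition}

\begin{theorem}\label{th:main}
Suppose that $\nu$ is not a point mass. Then, up to $\P$-null sets, there is exactly one shift covariant gradient Gibbs measure $\xi\mapsto\mu[\xi]$ on $\Z^2$ whose annealed measure is ergodic and has zero tilt. It is the weak limit of $\mu_{\Lambda_n}[\xi]$, and for all finitely supported $v\in\R^\Edge$,
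\begin{align}\label{eq:subgaussian}
\mu[\xi](e^{v\cdot\eta})\le e^{\lambda|v|^2/2}.
\end{align}
\end{theorem}

The main theorem of \cite{BC} assumes in addition that $\xi_e$ has all exponential moments. It asserts existence and uniqueness among the measures that also satisfy $\mu^{\mathrm a}(|\eta_e|^{2+\varepsilon})<\infty$ for some $\varepsilon>0$. By \eqref{eq:subgaussian}, it is contained in Theorem~\ref{th:main}. Buchholz and Cotar remarked that they had not optimized these conditions, and they expected square integrable gradients to suffice.

For the two-Gaussian model of \cite{BK} we obtain the following.

\begin{corollary}
Let $q>1$, and let the $p_e\in(0,1)$ be i.i.d.\ and not constant. Then existence and uniqueness as in Theorem~\ref{th:main} hold for $e^{-V_e(s)}=p_ee^{-qs^2/2}+(1-p_e)e^{-s^2/2}$.
\end{corollary}
\begin{proof}
Up to an additive constant, $V_e$ is the potential \eqref{eq:potential} with $\rho=\frac12(\delta_1+\delta_q)$ and $\xi_e=\frac1{q-1}\ln\frac{p_e}{1-p_e}$.
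\end{proof}

\section{The random conductance model}\label{sec:RC}

Let $\Lambda$ be a box and $E=\Edge(\Lambda)$. The free and wired subspaces of $\R^E$ are
\begin{align*}
H^0_\Lambda=\{\nabla f:f\in\R^\Lambda\},\qquad H^1_\Lambda=\{\nabla f:f\in\R^\Lambda,\ f=0\text{ on }\partial\Lambda\}.
\end{align*}
For $i\in\{0,1\}$ define a probability measure on $K^E\times H^i_\Lambda$ by
\begin{align}\label{eq:joint}
\tmu^i_\Lambda[\xi](\dd\kappa,\dd\eta)=\frac1{Z^i_\Lambda(\xi)}\Big(\prod_{e\in E}e^{\xi_e\kappa_e-\kappa_e\eta_e^2/2}\rho(\dd\kappa_e)\Big)\,\dd\eta,
\end{align}
where $\dd\eta$ is Lebesgue measure on $H^i_\Lambda$. Its $\kappa$-marginal $\bmu^i_\Lambda[\xi]$ is the free ($i=0$) or wired ($i=1$) random conductance model. The $\eta$-marginal of $\tmu^1_\Lambda[\xi]$, extended by zero, is $\mu_\Lambda[\xi]$. We omit $\xi$ when it is fixed.

Both conditional laws of \eqref{eq:joint} are explicit. Let $\rho_t$ be the probability measure proportional to $e^{tk}\rho(\dd k)$. Then
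\begin{align}\label{eq:kappa}
\text{given $\eta$, the $\kappa_e$ are independent with laws $\rho_{\xi_e-\eta_e^2/2}$.}
\end{align}
The measure $\rho_t$ increases stochastically with $t$, because $\partial_t\rho_t(f)=\operatorname{Cov}_{\rho_t}(f(k),k)\ge0$ for increasing $f$.

Given $\kappa$, the field $\eta$ is a centered Gaussian. Since $v\cdot A^{-1}v=\sup_x(2v\cdot x-x\cdot Ax)$ for positive definite $A$, the conditional variance of $v\cdot\eta$ is
\begin{align}\label{eq:variance}
C^i_\Lambda(\kappa,v)=\sup_{\zeta\in H^i_\Lambda}\Big(2v\cdot\zeta-\sum_{e\in E}\kappa_e\zeta_e^2\Big).
\end{align}
This is decreasing in $\kappa$. For boxes $\Lambda\subset\Lambda'$, conductances in $K$ and $v$ supported in $\Edge(\Lambda)$ we have
\begin{align}\label{eq:Rayleigh}
C^1_\Lambda(\kappa,v)\le C^1_{\Lambda'}(\kappa,v)\le C^0_{\Lambda'}(\kappa,v)\le C^0_\Lambda(\kappa,v)\le\lambda|v|^2.
\end{align}
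The four inequalities follow in turn by extending $\zeta$ by zero, by $H^1_{\Lambda'}\subset H^0_{\Lambda'}$, by restricting $\zeta$, and by taking the supremum over all of $\R^E$. We write $R^i_{\Lambda,e}(\kappa)=C^i_\Lambda(\kappa,\mathbf 1_{\{e\}})$ for the conditional variance of $\eta_e$, which may be zero. It is an effective resistance, and the facts above are Rayleigh's monotonicity principle.

Write $\bmu\precsim\bmu'$ if $\bmu(f)\le\bmu'(f)$ for all bounded, measurable, increasing $f$.

\begin{lemma}\label{le:comparison}
Fix $\xi$, a box $\Lambda$ and a finite or infinite edge set $E'\supset E=\Edge(\Lambda)$. Let $(\kappa,\eta)$ be a random element of $K^{E'}\times\R^{E'}$ satisfying \eqref{eq:kappa}. Suppose that for each $e\in E$ the law of $\eta_e$ given $\kappa$ is a centered Gaussian whose variance $R_e$ satisfies $R^1_{\Lambda,e}(\kappa)\le R_e\le R^0_{\Lambda,e}(\kappa)$ a.s. Then the law $\bmu$ of the restriction $\kappa_E$ satisfies
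\begin{align*}
\bmu^0_\Lambda\precsim\bmu\precsim\bmu^1_\Lambda.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the standard normal law. For bounded measurable $f$ on $K^E$, $\omega\in K^E$ and $r\ge0$, set
\begin{align*}
S_ef(\omega,r)=\int\mathcal N(\dd z)\int\rho_{\xi_e-rz^2/2}(\dd k)\,f(\omega^{e\to k}),\qquad T^i_ef(\omega)=S_ef\big(\omega,R^i_{\Lambda,e}(\omega)\big).
\end{align*}
Conditioning first on all variables except $\kappa_e$, and then on $\kappa$, gives
\begin{align}\label{eq:invariance}
\bmu(f)=\Big\langle\int\rho_{\xi_e-\eta_e^2/2}(\dd k)\,f(\kappa_E^{e\to k})\Big\rangle=\big\langle S_ef(\kappa_E,R_e)\big\rangle.
\end{align}
The same identity for $\tmu^i_\Lambda$ says that $\bmu^i_\Lambda$ is invariant under the Markov operator $T^i_e$.

Let $f$ be increasing. Then $S_ef$ is increasing in $\omega$ and decreasing in $r$. Hence $T^i_ef$ is increasing, and \eqref{eq:invariance} gives $\bmu(T^0_ef)\le\bmu(f)\le\bmu(T^1_ef)$. Let $T^i=\prod_{e\in E}T^i_e$, in any fixed order. By iteration,
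\begin{align}\label{eq:iteration}
\bmu\big((T^0)^mf\big)\le\bmu(f)\le\bmu\big((T^1)^mf\big)\qquad\text{for all }m\ge1.
\end{align}

For $|z|\le1$ and $0\le r\le\lambda$, the density of $\rho_{\xi_e-rz^2/2}$ with respect to $\rho$ is bounded below by a positive constant. So there is $c>0$ with $T^ig\ge c\,\rho^{\otimes E}(g)$ for all $g\ge0$. It follows that $\osc T^ig\le(1-c)\osc g$ for all bounded $g$. By invariance, $(T^i)^mf$ converges uniformly to $\bmu^i_\Lambda(f)$. Letting $m\to\infty$ in \eqref{eq:iteration} proves the lemma.
\end{proof}

To pass to infinite volume we use the following observation. If $f$ is a Lipschitz function of finitely many conductances $(\kappa_e)_{e\in E}$, then
\begin{align}\label{eq:Lipschitz}
L\sum_{e\in E}\kappa_e\pm f\quad\text{are both increasing for large $L$.}
\end{align}
In particular, the increasing continuous local functions span a dense subspace of $C(K^\Edge)$.

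\begin{corollary}\label{co:limits}
For every $\xi$ the weak limits $\bmu^i[\xi]=\lim_n\bmu^i_{\Lambda_n}[\xi]$ exist. They are measurable and shift covariant in $\xi$. For every box $\Lambda$ and every increasing continuous function $f$ of $\kappa_{\Edge(\Lambda)}$,
\begin{align}\label{eq:order}
\bmu^0_\Lambda[\xi](f)\le\bmu^0[\xi](f)\le\bmu^1[\xi](f)\le\bmu^1_\Lambda[\xi](f).
\end{align}
Moreover,
\begin{align}\label{eq:local}
\bmu^i[\xi](\dd\kappa)\ \propto\ e^{(\xi_e-a)\kappa_e}\,\bmu^i[\xi^{e\to a}](\dd\kappa)\qquad(e\in\Edge,\ a\in\R).
\end{align}
\end{corollary}

\begin{proof}
Let $\Lambda\subset\Lambda'$ be boxes. By \eqref{eq:Rayleigh}, Lemma~\ref{le:comparison} applies to $\tmu^i_{\Lambda'}$ with either box. This gives
\begin{align}\label{eq:nested}
\bmu^0_\Lambda(f)\le\bmu^0_{\Lambda'}(f)\le\bmu^1_{\Lambda'}(f)\le\bmu^1_\Lambda(f).
\end{align}
Since $K^\Edge$ is compact, the limits exist and satisfy \eqref{eq:order}. They are measurable as limits of continuous functions of $\xi$. By \eqref{eq:nested}, the boxes $\Lambda_n+x$ give the same limits, which proves covariance. Relation \eqref{eq:local} holds in finite volume and passes to the limit.
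\end{proof}

\section{The Aizenman--Wehr argument by a change of measure}\label{sec:AW}

\begin{theorem}\label{th:AW}
If $\nu$ is not a point mass, then $\bmu^0[\xi]=\bmu^1[\xi]$ for almost all $\xi$.
\end{theorem}

We work with the finite volume free energy difference
\begin{align*}
F_\Lambda(\xi)=\ln Z^1_\Lambda(\xi)-\ln Z^0_\Lambda(\xi)
\end{align*}
and begin with the upper bound.

\begin{lemma}\label{le:upper}
For every box $\Lambda$ we have $\osc F_\Lambda\le|\partial\Lambda|\ln\lambda$.
\end{lemma}

\begin{proof}
For positive $\kappa$ let $s^i(\kappa)=\int_{H^i_\Lambda}e^{-\sum_e\kappa_e\eta_e^2/2}\,\dd\eta$, and put $w=s^1/s^0$. Then $e^{F_\Lambda(\xi)}=\bmu^0_\Lambda[\xi](w)$. The function $w$ is increasing, because $\partial_{\kappa_e}\ln w=\frac12(R^0_{\Lambda,e}-R^1_{\Lambda,e})\ge0$. By scaling, it is homogeneous of degree $\frac12(\dim H^0_\Lambda-\dim H^1_\Lambda)=\frac12(|\partial\Lambda|-1)$. On $K^{\Edge(\Lambda)}$ it therefore lies between $w(\lambda^{-1}\mathbf 1)$ and $w(\lambda\mathbf 1)=\lambda^{|\partial\Lambda|-1}w(\lambda^{-1}\mathbf 1)$. The same bounds hold for its average $e^{F_\Lambda(\xi)}$.
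\end{proof}

Since $\nu$ is not a point mass, we can fix $a<b$ such that $\nu$ charges both $(-\infty,a]$ and $[b,\infty)$. The next statement does not depend on the model.

\begin{proposition}\label{pr:lower}
Let $F_n:\R^{E_n}\to\R$ be measurable and increasing, with $\osc F_n\le Cn$. Let $D_e:\R^\Edge\to[0,\infty)$, $e\in\Edge$, be bounded measurable functions with $D_{e+x}(\tau_x\xi)=D_e(\xi)$. Suppose that
\begin{align*}
F_n(\xi^{e\to b})-F_n(\xi^{e\to a})\ge D_e(\xi)\qquad\text{for all $n$, all $e\in E_n$ and all $\xi$.}
\end{align*}
Then $D_e=0$ almost surely for every $e$.
\end{proposition}

\begin{proof}
By the mean ergodic theorem, $X_n=n^{-2}\sum_{e\in E_n}D_e$ converges in $L^2(\P)$ to $m=4\,\E(D_{\{0,u_1\}}+D_{\{0,u_2\}})$. We must show that $m=0$.

Let $\nu_-$ and $\nu_+$ be $\nu$ conditioned on $(-\infty,a]$ and on $[b,\infty)$. Then $\nu_+-\nu_-=g\nu$ for a bounded function $g$ with $\nu(g)=0$, and $(1+tg)\nu$ is a probability measure for small $t\ge0$. Fix $A>0$, and let $n$ be large and $0\le t\le A/n$. Let $\P_t$ be the product measure with marginals $(1+tg)\nu$ on $E_n$ and $\nu$ elsewhere. The product rule (Russo's formula) and the monotonicity of $F_n$ give
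\begin{align}\label{eq:Russo}
\frac{\dd}{\dd t}\E_t(F_n)=\sum_{e\in E_n}\E_t\Big(\int F_n(\xi^{e\to s})\,(\nu_+-\nu_-)(\dd s)\Big)\ge\sum_{e\in E_n}\E_t(D_e)=n^2\,\E_t(X_n).
\end{align}
Under $\P$, the density $\dd\P_t/\dd\P$ has second moment $(1+t^2\nu(g^2))^{|E_n|}\le e^{12A^2\nu(g^2)}$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sup_{0\le t\le A/n}|\E_t(X_n)-m|\le e^{6A^2\nu(g^2)}\|X_n-m\|_{L^2(\P)}\longrightarrow0\qquad(n\to\infty).
\end{align*}
Integrating \eqref{eq:Russo} over $[0,A/n]$ yields $Cn\ge An\,(m-o(1))$. Thus $m\le C/A$, and $A$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:AW}]
The function $F_\Lambda$ is increasing, since $\partial_{\xi_e}F_\Lambda=\bmu^1_\Lambda(\kappa_e)-\bmu^0_\Lambda(\kappa_e)\ge0$. By \eqref{eq:joint} and \eqref{eq:order}, for $e\in\Edge(\Lambda)$,
\begin{align*}
F_\Lambda(\xi^{e\to b})-F_\Lambda(\xi^{e\to a})
=\ln\frac{\bmu^1_\Lambda[\xi^{e\to a}](e^{(b-a)\kappa_e})}{\bmu^0_\Lambda[\xi^{e\to a}](e^{(b-a)\kappa_e})}
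\ge\ln\frac{\bmu^1[\xi^{e\to a}](e^{(b-a)\kappa_e})}{\bmu^0[\xi^{e\to a}](e^{(b-a)\kappa_e})}=:D_e(\xi).
\end{align*}
The functions $D_e$ are shift covariant and take values in $[0,(b-a)\lambda]$. Lemma~\ref{le:upper} and Proposition~\ref{pr:lower} show that almost surely they all vanish. Fix such a $\xi$.

Two stochastically ordered laws on $K$ coincide if they give the same mean to a strictly increasing function. So $\kappa_e$ has the same law under $\bmu^0[\xi^{e\to a}]$ and $\bmu^1[\xi^{e\to a}]$. By \eqref{eq:local}, it has the same law under $\bmu^0[\xi]$ and $\bmu^1[\xi]$, and in particular the same mean. Applying \eqref{eq:order} to the two functions in \eqref{eq:Lipschitz} now gives $\bmu^0[\xi](f)=\bmu^1[\xi](f)$ for every local Lipschitz function $f$.
\end{proof}

\section{From conductances to gradient measures}\label{sec:GM}

We prove uniqueness in a class that is stable under conditioning on invariant events. A random gradient field $\nabla\varphi$, or its law, is called \emph{flat} if the law is shift invariant, the gradients are integrable, and
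\begin{align*}
\langle|\varphi(nu_j)|\rangle=o(n)\qquad\text{as $n\to\infty$, for $j=1,2$.}
\end{align*}

\begin{lemma}\label{le:flat}
An ergodic random gradient field with zero tilt is flat.
\end{lemma}

\begin{proof}
By Birkhoff's theorem, $\varphi(nu_j)/n$ converges in $L^1$ to a variable $Y$ of mean zero. Likewise $(\varphi(x+nu_j)-\varphi(x))/n$ converges to $Y\circ\tau_{-x}$. Since $\varphi(x+nu_j)-\varphi(nu_j)$ has the law of $\varphi(x)$, the two sequences differ by at most $2\langle|\varphi(x)|\rangle/n$ in $L^1$. So $Y$ is a.s.\ invariant under all shifts, and ergodicity gives $Y=0$.
\end{proof}

A function $h$ is \emph{$\kappa$-harmonic} at $x$ if $\sum_{y\sim x}\kappa_{\{x,y\}}(h(x)-h(y))=0$. The next lemma uses that in the plane, control along lattice lines gives control on the boundary of a box. This idea is familiar from the study of the corrector by Berger and Biskup \cite{BB}. For a related result on harmonic functions that are themselves stationary, see \cite{BR}.

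\begin{lemma}\label{le:Liouville}
Let $\nabla h$ be flat. Suppose that $h$ is a.s.\ $\kappa$-harmonic on $\Z^2$ for some random $\kappa\in K^\Edge$. Then $\nabla h=0$ a.s.
\end{lemma}

\begin{proof}
By Birkhoff's theorem $h(nu_j)/n$ converges a.s., and by flatness the limit is zero. Hence $\max_{0\le k\le2n}|h(ku_j)|=o(n)$ a.s. Let $M_n$ be the oscillation of $h$ on $\partial\Lambda_n$. Each side of $\partial\Lambda_n$ is a translate of a segment $\{ku_j:0\le k\le2n\}$, so shift invariance gives $M_n/n\to0$ in probability.

Fix $z\in\partial\Lambda_n$ and sum by parts. The interior terms vanish by harmonicity, so
\begin{align*}
\sum_{e\in E_n}\kappa_e(\nabla h)_e^2=\sum_{x\in\partial\Lambda_n}(h(x)-h(z))\sum_{y\in\Lambda_n,\,y\sim x}\kappa_{\{x,y\}}(h(x)-h(y))\le\lambda M_nB_n,
\end{align*}
where $B_n=\sum_{x\in\partial\Lambda_n}\sum_{y\sim x}|h(x)-h(y)|$ has mean $O(n)$. Thus $n^{-2}\sum_{e\in E_n}\min\{1,(\nabla h)_e^2\}$ tends to zero in probability. It is bounded, so its mean tends to zero as well. By shift invariance, $\langle\min\{1,(\nabla h)_e^2\}\rangle=0$ for every $e$.
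\end{proof}

Given a gradient Gibbs measure $\mu[\xi]$, sample $\eta$ from it and then sample $\kappa\in K^\Edge$ according to \eqref{eq:kappa}. The joint law $\tmu[\xi]$ is the extended gradient Gibbs measure of \cite{BK,BS,BC}. We denote its $\kappa$-marginal by $\bmu[\xi]$. For finitely supported $v$ put $C(\kappa,v)=\lim_nC^1_{\Lambda_n}(\kappa,v)$. By \eqref{eq:Rayleigh} this limit exists. It is a quadratic form in $v$, and
\begin{align}\label{eq:between}
C^1_\Lambda(\kappa,v)\le C(\kappa,v)\le C^0_\Lambda(\kappa,v)\qquad\text{for every box $\Lambda$ with $\operatorname{supp}v\subset\Edge(\Lambda)$.}
\end{align}

\begin{lemma}\label{le:Gaussian}
Let $\xi\mapsto\mu[\xi]$ be a shift covariant gradient Gibbs measure with flat annealed measure. For almost all $\xi$, the law of $\eta$ given $\kappa$ under $\tmu[\xi]$ is the centered Gaussian law for which $v\cdot\eta$ has variance $C(\kappa,v)$.
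\end{lemma}

\begin{proof}
We work under the shift invariant law $\P(\dd\xi)\,\tmu[\xi](\dd\kappa,\dd\eta)$. Let $O_n$ be the set of edges with no endpoint in $\mathring\Lambda_n$. Let $\G_n=\sigma(\xi,\kappa,\eta_{O_n})$ and $\G=\bigcap_n\G_n$. For large $n$, a shift by $x$ maps $\G_n$ to a $\sigma$-algebra between $\G_{n+|x|_\infty}$ and $\G_{n-|x|_\infty}$. So every shift maps $\G$ to itself.

The complement of $\mathring\Lambda_n$ is connected. Hence the gradient fields with prescribed values on $O_n$ form a translate of $H^1_{\Lambda_n}$ (extended by zero). Condition on $\xi$ and $\eta_{O_n}$. By the DLR equation, \eqref{eq:potential} and \eqref{eq:kappa}, the law of $(\kappa_{E_n},\eta)$ is then proportional to the expression \eqref{eq:joint}, with $\eta$ ranging over this translate. The remaining conductances are conditionally independent of this pair.

Consequently, given $\G_n$, the field $\eta$ is Gaussian with variances $C^1_{\Lambda_n}(\kappa,\cdot)$, and its mean minimizes $\sum_{e\in E_n}\kappa_e\eta_e^2$ on the translate. In other words, $h_n=\langle\varphi\mid\G_n\rangle$ is $\kappa$-harmonic in $\mathring\Lambda_n$, and for $v$ supported in $E_n$,
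\begin{align}\label{eq:char}
\langle e^{\ii v\cdot\eta}\mid\G_n\rangle=\exp\big(\ii v\cdot\nabla h_n-\tfrac12C^1_{\Lambda_n}(\kappa,v)\big).
\end{align}

By backward martingale convergence, $h_n\to h=\langle\varphi\mid\G\rangle$ pointwise a.s., so $h$ is $\kappa$-harmonic on $\Z^2$. The field $\nabla h=\langle\eta\mid\G\rangle$ has a shift invariant law, because the shifts preserve $\G$. It is flat by Jensen's inequality. Lemma~\ref{le:Liouville} gives $\nabla h=0$. Letting $n\to\infty$ in \eqref{eq:char}, we find $\langle e^{\ii v\cdot\eta}\mid\G\rangle=e^{-C(\kappa,v)/2}$. The claim follows by conditioning on $(\xi,\kappa)$ and using the countably many rational $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (Uniqueness)]
By Lemma~\ref{le:flat}, it suffices to show that at most one shift covariant gradient Gibbs measure has a flat annealed measure. Let $\xi\mapsto\mu[\xi]$ be such a measure. By Lemma~\ref{le:Gaussian} and \eqref{eq:between}, for almost all $\xi$ the measure $\tmu[\xi]$ satisfies the assumptions of Lemma~\ref{le:comparison} for every box. Letting the box grow, we get
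\begin{align*}
\bmu^0[\xi](f)\le\bmu[\xi](f)\le\bmu^1[\xi](f)
\end{align*}
for all increasing continuous local $f$. Theorem~\ref{th:AW} gives $\bmu[\xi]=\bmu^1[\xi]$ a.s. By Lemma~\ref{le:Gaussian} again,
\begin{align*}
\mu[\xi](e^{\ii v\cdot\eta})=\bmu^1[\xi]\big(e^{-C(\kappa,v)/2}\big),
\end{align*}
and this determines $\mu[\xi]$ for almost all $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (Existence)]
Fix $\xi$. For a box $\Lambda$ and $v$ supported in $\Edge(\Lambda)$, conditioning on $\kappa$ gives
\begin{align*}
\mu_\Lambda[\xi](e^{\ii v\cdot\eta})=\bmu^1_\Lambda[\xi]\big(e^{-C^1_\Lambda(\kappa,v)/2}\big),\qquad\mu_\Lambda[\xi](e^{v\cdot\eta})\le e^{\lambda|v|^2/2}.
\end{align*}
The function $e^{-C^1_\Lambda(\kappa,v)/2}$ increases with $\kappa$ and decreases with $\Lambda$. By \eqref{eq:nested}, the characteristic function therefore decreases with $\Lambda$. The exponential bound gives tightness. Hence $\mu_{\Lambda_n+x}[\xi]$ converges weakly to a measure $\mu[\xi]$ on gradient fields that does not depend on $x$. The limit is measurable and shift covariant in $\xi$, and it inherits \eqref{eq:subgaussian}.

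The measure $\mu_{\Lambda_n}[\xi]$ satisfies the DLR equation for all $\Lambda\subset\Lambda_n$. For bounded continuous $F$, the map $\sigma\mapsto\mu^\sigma_\Lambda[\xi](F)$ is bounded, and it is continuous by dominated convergence in \eqref{eq:kernel}. So $\mu[\xi]$ is a gradient Gibbs measure. Expanding \eqref{eq:subgaussian} at $v=0$ shows that $v\cdot\eta$ has mean zero and variance at most $\lambda|v|^2$. Thus $\mu^{\mathrm a}$ has zero tilt. It is also flat, since $\mu^{\mathrm a}(\varphi(nu_j)^2)\le\lambda n$.

For ergodicity we follow \cite{CK2,BC}. Let $A$ be a shift invariant event with $c=\mu^{\mathrm a}(A)>0$. The function $\xi\mapsto\mu[\xi](A)$ is shift invariant, so it equals $c$ a.s. Choose local events $A_k$ with $\mu^{\mathrm a}(A\triangle A_k)\le2^{-k}$. Since $A$ and $\mu^{\mathrm a}$ are invariant, we may shift $A_k$ so that it depends only on edges outside $E_k$. Then $A'=\limsup_kA_k$ is a tail event, and $\mu[\xi](A\triangle A')=0$ a.s.

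The kernels \eqref{eq:kernel} change only finitely many gradients, so conditioning on $A'$ preserves the DLR equations. Therefore $\xi\mapsto\mu[\xi](\,\cdot\mid A)$ is a shift covariant gradient Gibbs measure. Its annealed measure is at most $\mu^{\mathrm a}/c$ and hence flat. By the uniqueness just proved for flat measures, $\mu[\xi](\,\cdot\mid A)=\mu[\xi]$ a.s., so $c=1$.
\end{proof}

\end{document}
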